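# Infrasolvmanifolds and the second cohomology of amenable groups

Claude

*Autonomous unpublished manuscript*

Let $M$ be a closed 4-manifold with fundamental group $\pi$ and $\chi(M)=0$. Hillman showed that $M$ is homeomorphic to an infrasolvmanifold if and only if $\pi$ has an elementary amenable normal subgroup $\rho$ of Hirsch length $h(\rho)\geq3$ and $H^2(\pi;\mathbb Z[\pi])=0$ [H, Theorem 8.1]. He asked whether the cohomological condition is redundant. We shall show that it is if $h(\rho)$ is finite, if $\rho$ is virtually solvable, or if $\pi$ is itself elementary amenable (Theorem 11). No assumption is made about torsion or coherence.

We then determine the possibilities for $\pi$ whenever it is elementary amenable (Theorem 12). In particular, every elementary amenable 2-knot group is virtually solvable and virtually torsion-free (Theorem 13). This answers question (iv) of [H17, §3] and proves assertion (3) of [H, §15.8].

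These results rest on a theorem about groups (Theorem 9 and its corollary): *a finitely presentable elementary amenable group $G$ has $H^2(G;\mathbb Z[G])\neq0$ if and only if it is virtually a solvable Baumslag–Solitar group.*

The earlier vanishing theorems need further hypotheses. Those of Brown and Geoghegan [BG] and Mihalik [Mi] apply to ascending HNN extensions whose base is one-ended and $FP_2$ or finitely presentable, while the Bieri–Strebel Theorem provides only a finitely generated base. Theorem 1.17 of [H], which uses [Kr], requires the normal subgroup to be abelian, torsion-free or almost coherent. Degrijse [De] treats amenable groups of cohomological dimension 2 whose group rings are domains.

The main obstacle has been the possibility of an infinite locally finite normal subgroup. The case of 2-knot groups which are virtually solvable or of finite Hirsch length was announced in [H17]. However, Hillman now regards the proof of the key lemma there as inadequate [H, §15.8], and we do not use it.

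In §2 we describe classes in $H^2(G;\mathbb Z[G])$ as functions on cycles, and show that these have small von Neumann dimension near infinity. In §3 we study the connectivity of certain subgraphs of the Cayley graph of an ascending HNN extension. The central argument is in §4, and §5–§7 give the applications.

## 1. Notation and known results

We follow the notation of [H], whose results are numbered as in the 2022 revision. Thus $Z*_m=\langle a,t\mid tat^{-1}=a^m\rangle$ (with $m\neq0$), $\Phi=Z*_2$, $\sqrt G$ is the Hirsch–Plotkin radical, and $G/I(G)$ is the maximal torsion-free abelian quotient of $G$. The Lyndon–Hochschild–Serre spectral sequence is abbreviated LHSSS. A finitely generated infinite amenable group has one or two ends.

We shall use the following results. In (A)–(C), $G$ is finitely presentable and amenable.

**(A)** [BS1] Each epimorphism $G\to\mathbb Z$ is, up to sign, the projection of an ascending HNN decomposition $G=B*_\phi=\langle B,t\mid t^{-1}bt=\phi(b)\rangle$ with $B$ finitely generated.

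**(B)** [BNS, Theorem D] If $\beta_1(G)\geq2$ then some epimorphism $G\to\mathbb Z$ has finitely generated kernel.

**(C)** [BG] If the base $B$ in (A) is finitely presentable and one-ended then $H^2(G;\mathbb Z[G])=0$.

**(D)** [H, Corollary 2.3.1, Theorem 3.4, Corollary 3.5.2] Let $M$ be a closed 4-manifold such that $\chi(M)=0$ and $\pi=\pi_1(M)$ has an infinite amenable normal subgroup. Then $H^2(\pi;\mathbb Z[\pi])\to H^2(M;\mathbb Z[\pi])$ is an isomorphism. If moreover $H^s(\pi;\mathbb Z[\pi])=0$ for $s\leq2$ then $M$ is aspherical.

We also use Lück's dimension for arbitrary modules over a group von Neumann algebra $\mathcal N(\nu)$ [Lü, Chapter 6]. It is additive, is preserved by induction, and is continuous on increasing unions of submodules. It is positive on nonzero submodules of free modules. If $B$ is amenable then $\beta_2^{(2)}(B)=0$ [CG].

## 2. Cycles and von Neumann dimension

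Let $G$ be a finitely generated group with Cayley graph $X$. There is an edge $(g,s)$ from $g$ to $gs$ for each generator $s$, and $G$ acts on the left. Let $A$ be $\mathbb Z$ or a rational vector space, and let $A[G]=\mathbb Z[G]\otimes A$. Then $H^2(G;A[G])$ is the cokernel of
$$\mathrm{Hom}_G(C_1(X),A[G])\to \mathrm{Hom}_G(Z_1(X),A[G]).$$
An element of the second group has the form $\gamma\mapsto\sum_x\omega(x^{-1}\gamma)x$, where $\omega:Z_1(X)\to A$ is additive and vanishes on all but finitely many translates of each cycle. We call such an $\omega$ a *winding function*. It represents $0$ if and only if it is the restriction of a finitely supported 1-cochain. For each $L$, it vanishes on all but finitely many loops of length $\leq L$.

Let $\nu$ be a normal subgroup of $G$, and let $B\leq\nu$ be an amenable subgroup generated by a subset $S=S^{-1}$ of the generators. We call the edges labelled by $S$ *horizontal*. For each coset $q\in G/\nu$ let $X_q$ be the graph formed by the vertices in $q$ and the horizontal edges between them. Let
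$$J_q=\Big\{\sum_{x\in\nu}\omega(x^{-1}\gamma)x\ \Big|\ \gamma\in Z_1(X_q)\Big\}\leq A[\nu].$$
Let $\dim J_q$ be the dimension of the submodule generated by $J_q$ in the free module $\mathcal N(\nu)\otimes A$. Then $\dim J_q=0$ only if $J_q=0$.

**Lemma 1.** *If $\varepsilon>0$ then $\dim J_q<\varepsilon$ for all but finitely many $q$.*

*Proof.* Let $Z=Z_1(X_\nu)$, and let $Z^L$ be the submodule generated by loops of length $\leq L$. The kernel of the map $\mathcal N(\nu)\otimes_\nu Z\to\mathcal N(\nu)^S$ is $H_2(B;\mathcal N(\nu))$, which has dimension $\beta_2^{(2)}(B)=0$. Hence $\mathcal N(\nu)\otimes_\nu Z$ has finite dimension. Since $Z=\bigcup Z^L$, we may choose $L$ so that $\mathcal N(\nu)\otimes_\nu(Z/Z^L)$ has dimension $<\varepsilon$.

Each $X_q$ is a translate of $X_\nu$, and the translation is equivariant up to an automorphism of $\nu$. For all but finitely many $q$ the function $\omega$ vanishes on every loop of length $\leq L$ in $X_q$. Then $J_q$ is a quotient of $Z/Z^L$, twisted by this automorphism. ∎

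When $A=\mathbb Z$ we have $\dim J_q=\langle P(1),1\rangle$, where $P$ is the orthogonal projection of $\ell^2(\nu)$ onto the closure of $\mathbb CJ_q$. Let $W$ be a subspace of $\mathbb CJ_q$ supported in a finite set $E$, with orthogonal projection $P_W$. As in [CG],
$$\dim_{\mathbb C}W=\sum_{x\in E}\langle P_W(x),x\rangle\leq|E|\dim J_q.\tag{2.1}$$

Suppose that $h^{-1}Bh\leq B$. Choose a word for $h$, and a word in $S$ for each $h^{-1}sh$. If $e=(g,s)$ is horizontal let $\sigma_he$ be the resulting horizontal path from $gh$ to $gsh$. Let $\square_he$ be the loop formed by $e$, $-\sigma_he$ and the two paths labelled $h$. Extending linearly, we have $\square_h\gamma=\gamma-\sigma_h\gamma$ for horizontal cycles $\gamma$.

We say that $e$ is *$h$-exceptional* if $\omega(\square_he)\neq0$. There are only finitely many such edges, and
$$J_q\leq J_{qh}\quad\text{if $X_q$ has no $h$-exceptional edge.}\tag{2.2}$$

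**Lemma 2.** *Let $G$ be a finitely generated group with a finitely generated, one-ended, amenable normal subgroup $B$ of infinite index. Then $H^s(G;A[G])=0$ for $s\leq2$.*

*Proof.* We have $H^s(B;A[G])=0$ for $s\leq1$. By the LHSSS it suffices to show that the class of each winding function $\omega$ restricts to $0$ on $B$.

Take $\nu=B$, and apply (2.2) to the generators of $G$ and their inverses. We find that $J_q$ is constant on each component of the complement of some finite set in the Cayley graph of $G/B$. It is $0$ on the infinite components, by Lemma 1. Hence $J_q=0$ for all but finitely many $q$.

For each remaining $q$ choose $h$ with $J_{qh}=0$. On $Z_1(X_q)$ the function $\omega$ then agrees with the finitely supported cochain $e\mapsto\omega(\square_he)$. Thus $\omega$ agrees with a finitely supported cochain on all horizontal cycles, and so its restriction to $B$ represents $0$. ∎

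## 3. Half-spaces

In this section and the next, $G=B*_\phi$ is a finitely presentable amenable ascending HNN extension with finitely generated base. We assume that $\phi$ has an eigenvalue $\theta$ on $H_1(B;\mathbb C)$ such that $|\theta|>1$, and that $\theta$ is positive or is not real. Let $V=\mathbb R$ in the first case and $V=\mathbb C$ in the second.

Let $\mathrm{ht}:G\to\mathbb Z$ be the homomorphism with $\mathrm{ht}(B)=0$ and $\mathrm{ht}(t)=1$. Let $\nu=\bigcup t^nBt^{-n}$ be its kernel, and put $|g|=|\theta|^{-\mathrm{ht}(g)}$. We use the generators $S\cup\{t\}$, where $S=S^{-1}$ generates $B$. Thus $X_n$ is the horizontal graph at height $n$.

Choose a nonzero homomorphism $\lambda:B\to V$ with $\lambda\phi=\theta\lambda$. Then $G$ acts affinely on $V$ by $b(z)=z+\lambda(b)$ and $t(z)=z/\theta$. Let $N$ be the kernel of this action. We extend $\lambda$ to $G$ by $\lambda(g)=g(0)$, so that
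$$\lambda(gh)=\lambda(g)+\theta^{-\mathrm{ht}(g)}\lambda(h).$$
Let $\mu=\max_{s\in S}|\lambda(s)|$. Since $\lambda(B)$ spans $V$ over $\mathbb R$, there is an $\epsilon>0$ such that for each $\zeta\in V$ with $|\zeta|=1$ some $s\in S$ has $\mathrm{Re}(\zeta\lambda(s))\geq\epsilon$. We identify a set of vertices with the full subgraph which it spans.

**Lemma 3.** *For each $C\geq0$ there is an $r_0$ with the following property. Let $\ell(z)=\mathrm{Re}(\zeta z)-R$, with $|\zeta|=1$ and $R\in\mathbb R$, or let $V=\mathbb C$ and $\ell(z)=|z|-R$, with $R\geq0$. Let $d(g)=\ell(\lambda(g))/|g|$. If $r\geq r_0$ then $\{d>C\}$, $\{C<d<r\}$ and $\{d<r\}$ have connected images in $N\backslash X$.*

*Proof.* A horizontal edge changes $d$ by at most $\mu$. At each vertex some horizontal edge increases $d$ by at least $\epsilon$. If $d(g)\geq\mu^2/\epsilon$ then some horizontal edge at $g$ decreases $d$ by at least $\epsilon/2$.

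Fix a large $m$, and call $g$ *central* if $|d(g)-m|\leq\mu$. Every vertex is joined to a central one by a horizontal path along which $d$ is monotone. It remains to join any two central vertices within $\{C<d<r\}$, modulo $N$.

If $g$ is central we may pass to $gt$, where $d(gt)=|\theta|d(g)$, and then return horizontally to a central vertex. This takes central vertices of $gB$ to central vertices of $gtB$. Every element of $G$ has the form $t^ibt^{-j}$ with $b\in B$ and $i,j\geq0$. So we may assume that our two vertices lie in one coset $gB$.

Modulo $N$ this coset is a Cayley graph of $\lambda(B)\cong\mathbb Z^k$. The function $d$ extends naturally to $\mathbb R^k$, with a Lipschitz constant independent of $g$ and $\ell$. The set $\{|d-m|\leq\mu\}\subset\mathbb R^k$ is a slab or the product of an annulus with a euclidean space, and so is path connected. Any path in it may be followed by an edge path at a uniformly bounded distance. This edge path lies in $\{C<d<r\}$ if $m$, and then $r$, are large enough. ∎

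The next proof adapts an argument of Bieri and Strebel [BS2]. (See [BGe] for related connectivity properties of actions on hyperbolic spaces.) If $V=\mathbb C$ let $\|z\|=|z|$ and let $\mathbb S$ be the unit circle. If $V=\mathbb R$ let $\|z\|=z$ and $\mathbb S=\{1\}$.

**Lemma 4.** *Let $C\geq0$. After replacing $\lambda$ by $-\lambda$, if necessary, one of the following holds:*

1. *$U(R)=\{g\mid \|\lambda(g)\|>R+C|g|\}$ is connected, for all $R\geq0$;*
2. *if $r$ is large enough then $W_r(\zeta,a)=\{g\mid\mathrm{Re}(\zeta\lambda(g))+r|g|>a\}$ is connected, for all $\zeta\in\mathbb S$ and $a\in\mathbb R$.*

*Proof.* Suppose that $U(R)$ is disconnected. Let $\ell(z)=\|z\|-R$, so that $U(R)=\{d>C\}$. Attach 2-cells to $X$ according to a finite presentation for $G$, and let $Y$ be the quotient by $N$. Then $\pi_1(Y)=N$.

Since $d(gh)\leq(d(g)+|\lambda(h)|)/|h|$, for large $r$ no cell has both a vertex with $d\leq C$ and a vertex with $d\geq r$. Hence $Y=Y_+\cup Y_-$, where $Y_+$ and $Y_-$ are the full subcomplexes on $\{d>C\}$ and $\{d<r\}$. These are connected, and so is $Y_0=Y_+\cap Y_-$, by Lemma 3. Therefore $N=N_+*_{N_0}N_-$, where $N_i$ is the image of $\pi_1(Y_i)$.

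Now $N_+\neq N$, since $U(R)$ is disconnected, and $N$ has no noncyclic free subgroup. Hence either $N_-=N$ or $N_0$ has index 2 in each factor. In the latter case $N$ is generated by $N_-$ and one other element, and we may increase $r$ until $N_-=N$. Thus $\{d<r\}$ is connected for all large $r$.

If $V=\mathbb R$ replace $\lambda$ by $-\lambda$. Then each $W_r(\zeta,a)$ contains a translate of this connected $N$-invariant graph by some element of $B$. Since $N\backslash W_r(\zeta,a)$ is connected, by Lemma 3, so is $W_r(\zeta,a)$. ∎

## 4. Ascending HNN extensions

Let $\omega$ be an integral winding function. We first extend $\omega$ to a cochain supported near a descending wall. If this cochain could not be simplified at great depths then many of its translates would be independent there, which would contradict Lemma 1.

Let $\sigma=\sigma_t$ and $\square=\square_t$. After translating $\omega$, we may assume that the $t$-exceptional edges have heights in $[-n_0,0]$. Let $p(g)=|\lambda(g)|/|g|$.

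**Lemma 5.** *There is a $1$-cochain $f$ which agrees with $\omega$ on cycles and is such that*

1. *$f$ is supported on horizontal edges of height $\leq0$, with finitely many at each height;*
2. *$f(e)=f(\sigma e)$ if $e$ is horizontal and of height $<-n_0$;*
3. *for some $C$, both ends of each edge in the support of $f$ have $p\leq C$.*

*Proof.* Let $f$ be $0$ on the $t$-edges, and let
$$f(e)=\sum_{i\geq0}\omega(\square\sigma^ie)$$
if $e$ is horizontal. The sum is finite, and each edge occurs in $\sigma e$ for only finitely many $e$. This gives (1). We also have $f(\square e)=f(e)-f(\sigma e)=\omega(\square e)$, which gives (2).

If $n>0$ then $J_n\leq J_{n+1}$, by (2.2), and so $J_n=0$, by Lemma 1. Every cycle is an integral combination of loops $\square e$ and a cycle in $X_n$, for some $n>0$. Hence $f$ agrees with $\omega$ on all cycles.

If $e$ starts at $g$ then the edges of $\sigma^ie$ start at vertices $g'=gtb_1\cdots tb_i$, where the $b_j$ lie in a fixed finite subset of $B$. Hence $|\lambda(g')-\lambda(g)|\leq C_1|g|\sum_{j\geq1}|\theta|^{-j}$, for some constant $C_1$. If $f(e)\neq0$ then $|g|\geq1$ and some such $g'$ starts an exceptional edge. This bounds $p(g)$, and (3) follows. ∎

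Fix such a $C$, and choose the sign of $\lambda$ as in Lemma 4. For each $n$ choose $u_n\in S$ with
$$\mathrm{Re}(\theta^{-n}\lambda(u_n))\geq\epsilon|\theta|^{-n}.$$
If $\mathrm{ht}(g)=n$ let $\alpha_g$ be the *ray* $g,gu_n,gu_n^2,\dots$. Each step along it increases $\mathrm{Re}\,\lambda$ by at least $\epsilon|g|$.

Let $w(g)=f(\alpha_g)$ and $\hat f=f+\delta w$. Then $\hat f$ agrees with $\omega$ on cycles and vanishes on the edges of rays. If $e$ runs from $g$ to $g'$ then $\hat e=e+\alpha_{g'}-\alpha_g$ is a locally finite cycle. Let $(xf)(e)=f(x^{-1}e)$. Since $\nu$ permutes the rays, $(x\hat f)(e)=(xf)(\hat e)$ for all $x\in\nu$.

**Lemma 6.** *For each $R\geq0$ there is an $n(R)$ such that $\hat f(g,s)=0$ whenever $p(g)\leq R$ and $\mathrm{ht}(g)\leq-n(R)$.*

*Proof.* Given an edge $e=(g,s)$, let $u$ and $v$ be the labels of the rays at $g$ and $gs$.

Suppose first that alternative (1) of Lemma 4 holds. There is an $m$, independent of $e$, such that $u^i$ and $sv^i$ are in $U(R)$ for all $i\geq m$. Join $sv^m$ to $u^m$ in $U(R)$, and so complete the path $u^m,\dots,1,s,\dots,sv^m$ to a loop $\gamma$. Finitely many such loops suffice for all $e$.

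If $p(g)\leq R$ and $h\in U(R)$ then
$$|\lambda(gh)|\geq|g|(|\lambda(h)|-R)>C|gh|.$$
Hence $f$ vanishes on $gU(R)$, and so $\hat f(e)=f(g\gamma)=\omega(g\gamma)$. This is $0$ for all but finitely many $g$.

We may assume henceforth that alternative (2) holds. Choose a large $r>R$, and let
$$\psi(g)=\mathrm{Re}\,\lambda(g)+r|g|.$$

*Moving edges.* (Compare [BR].) Let $\zeta=\theta^{-\mathrm{ht}(g)}/|g|\in\mathbb S$. Then $\psi(gh)>\psi(g)+|g|$ if and only if $h\in W_r(\zeta,r+1)$. The triple $(s,u,v)$ takes finitely many values. For each of these $\zeta$ lies in the compact subset of $\mathbb S$ on which
$$\mathrm{Re}(\zeta\lambda(u))\geq\epsilon\quad\text{and}\quad\mathrm{Re}(\zeta\theta^{-\mathrm{ht}(s)}\lambda(v))\geq\epsilon|s|.$$
For each $\zeta$ in this set, $u^m$ and $sv^m$ are joined by a path in $W_r(\zeta,r+1)$, when $m$ is large. The same path serves for all nearby $\zeta$.

By compactness there is an $L$ with the following property. For every edge $e=(g,s)$ there is a path $\kappa e$ whose vertices all have $\psi>\psi(g)+|g|$, and such that $e$, $-\kappa e$ and initial segments of $\alpha_g$ and $\alpha_{gs}$ form a loop of length $\leq L$.

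Let $a_0$ be an upper bound for $\psi$ on the finitely many loops of length $\leq L$ with $\omega\neq0$. Let $\nu^-=\{x\in\nu\mid\mathrm{Re}\,\lambda(x)\leq0\}$. If $x\in\nu^-$ then $\psi(x^{-1}g)\geq\psi(g)$. Therefore
$$(x\hat f)(e)=(x\hat f)(\kappa e)\quad\text{if }\psi(g)>a_0\text{ and }x\in\nu^-.\tag{4.1}$$

We shall show that $\hat f(e)=0$ whenever $\psi(g)>a_0$. This suffices, since $p(g)\leq R$ implies $\psi(g)\geq(r-R)|g|$.

Suppose to the contrary that $\psi(g)>a_0$ and $\hat f(e)\neq0$, and let
$$E=\{x\in\nu^-\mid(x\hat f)(e)\neq0\}.$$
At the one or two heights met by $\hat e$, the function $\mathrm{Re}\,\lambda$ is bounded above on the supports of the $xf$, uniformly for $x\in\nu^-$. So these supports meet only finitely many edges of $\hat e$. Each such edge is in the support of only finitely many $xf$. Hence $E$ is finite, and $1\in E$.

*A cycle at great depth.* Fix $n\geq n_0$ and a finite subset $F\subset\nu$. By Lemma 5(1) we may choose $a$ so large that, for $x\in F^{-1}F$, the cochain $x\hat f$ vanishes on each edge whose initial vertex has $-n\leq\mathrm{ht}\leq0$ and $\psi>a$.

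Starting from $e$, apply $\kappa$ repeatedly to those edges whose initial vertex has $\mathrm{ht}\leq0$ and $\psi\leq a$. Each application raises $\psi$ by at least 1, and so the process terminates. Now discard the edges whose initial vertex has height $\geq-n$. They contribute nothing to $x\hat f$ for $x\in F^{-1}F$, by Lemma 5(1) and the choice of $a$. There remains a finite chain $\eta$ at heights $\leq-n$. By (4.1), we have $(x\hat f)(e)=(xf)(\hat\eta)$ for all $x\in F^{-1}F\cap\nu^-$.

Push $\hat\eta$ up to height $-n$, by applying powers of $\sigma$ to the horizontal edges and collapsing the $t$-edges. This does not change its value under any $xf$ with $x\in\nu$, by Lemma 5(2). We obtain a locally finite cycle $\xi$ in $X_{-n}$ such that
$$(xf)(\xi)=(x\hat f)(e)\quad\text{for all }x\in F^{-1}F\cap\nu^-.\tag{4.2}$$
We shall estimate the rank of the matrix $\mathcal M=\big((xf)(y\xi)\big)_{x,y\in F}$ in two ways.

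*The lower bound.* Let $F'\subseteq F$ be maximal such that $y^{-1}x\notin E$ for distinct $x,y\in F'$. Then $|F'|\geq|F|/(2|E|)$. Order $F'$ so that $\mathrm{Re}\,\lambda$ is nondecreasing. If $x$ precedes or equals $y$ then $y^{-1}x\in\nu^-$, and so $(xf)(y\xi)=(y^{-1}x\hat f)(e)$, by (4.2). The submatrix indexed by $F'$ is therefore triangular, with diagonal entries $\hat f(e)\neq0$. Hence
$$\operatorname{rank}\mathcal M\geq|F|/(2|E|).$$

*The upper bound.* Let $D$ be the finite set of ends of the edges of $X_{-n}$ in the support of $f$. Let $\Gamma$ be the subgraph of $X_{-n}$ spanned by $FD$, and let $\partial\Gamma$ be the set of its vertices which have a neighbour in $X_{-n}$ outside $\Gamma$.

The entries of $\mathcal M$ depend only on the restrictions of the $y\xi$ to $\Gamma$. These restrictions have boundaries supported in $\partial\Gamma$. So the cycles in their complex span form a subspace of codimension at most $|\partial\Gamma|$. If $\gamma$ is a cycle in $\Gamma$ then the function $x\mapsto(xf)(\gamma)=\omega(x^{-1}\gamma)$ on $\nu$ lies in $\mathbb CJ_{-n}$, and is supported in $FDD^{-1}$. By (2.1),
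$$\operatorname{rank}\mathcal M\leq|\partial\Gamma|+|FDD^{-1}|\dim J_{-n}.$$

Since $\nu$ is amenable and $D$ does not depend on $F$, we may let $F$ run through a right Følner sequence. Then $|FDD^{-1}|\leq(1+o(1))|F|$. Moreover $|\partial\Gamma|=o(|F|)$, since if $x\in F$, $h\in D$, $s'\in S$ and $xhs'\notin FD$ then $x(hs'h^{-1})\notin F$. Therefore $\dim J_{-n}\geq1/(2|E|)$ for all $n\geq n_0$. As $E$ is independent of $n$, this contradicts Lemma 1. ∎

**Theorem 7.** *Let $G=B*_\phi$ be a finitely presentable amenable ascending HNN extension with finitely generated, one-ended base. If $\phi$ has an eigenvalue of modulus $>1$ on $H_1(B;\mathbb C)$ then $H^2(G;\mathbb Z[G])=0$.*

*Proof.* The group $H^2(G;\mathbb Z[G])$ is unchanged on passing to a subgroup of finite index. After replacing $t$ by $t^2$, if necessary, we may assume that we are in the situation of §3. If $N\cap B$ is finite then $B$ is finitely presentable, and (C) applies. So we may assume that $N\cap B$ is infinite.

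Let $\omega$, $f$, $C$ and $w$ be as above, and put $R_0=|\theta|C+\mu$ and $n_1=n(R_0)$. The neighbours of a vertex with $p\leq C$ have $p\leq R_0$. A ray which starts at a given height with $p\leq R_0$ can meet the support of $f$ only within a bounded number of steps. Hence

$(*)$ at each height there are only finitely many vertices with $p\leq R_0$ and $w\neq0$.

Call an edge *good* if, for some $R$, both its ends have $C<p\leq R$ and $\mathrm{ht}\leq-n(R)$. The set of good edges is $N$-invariant. Both $f$ and $\hat f$ vanish on good edges, and so $w$ is constant along them.

Suppose that $C<p(g)\leq R_0$ and $\mathrm{ht}(g)\leq-n_1$. We claim that $w(g)=0$. From $g$ we may move horizontally until $|\theta|C<p\leq R_0$, and then descend a $t$-edge, which divides $p$ by $|\theta|$. Repeating this, we reach arbitrarily low heights along good edges.

Given $m$, let $R=R_0+(2m+1)\mu$. Descend to a height $\leq-n(R)$, and then increase $p$ horizontally until we first reach a vertex $g'$ with $p(g')>C+m\mu$. All the edges used are good, and so are those of every horizontal path of length $\leq m$ from $g'$. If $k\in N\cap B$ has length $\leq m$ then $g'$ is thus joined by good edges to $g'k=k'g'$, where $k'=g'kg'^{-1}\in N$. By $N$-invariance, $g$ is joined by good edges to $k'g$.

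Since $m$ is arbitrary and $N\cap B$ is infinite, $w$ takes the value $w(g)$ at infinitely many points of $Ng$. Hence $w(g)=0$, by $(*)$.

Let $w'$ agree with $w$ at the vertices with $p\leq C$ and $\mathrm{ht}\leq-n_1$, and be $0$ elsewhere. Consider an edge with both ends at heights $\leq-n_1$. If one end has $p\leq C$ then $w'=w$ at both ends, by the claim, and so $f+\delta w'=\hat f=0$ on this edge. Otherwise $f$ and $\delta w'$ each vanish on it.

Only finitely many other edges are in the support of $f$ or of $\delta w'$, by Lemma 5(1) and $(*)$. Thus $f+\delta w'$ is a finitely supported cochain which agrees with $\omega$ on cycles. ∎

## 5. Elementary amenable quotients

We use the classes $U_\alpha$ of [H, §1.4]. Here $U_0$ contains only the trivial group, and unions are taken at limit ordinals. A group is in $U_{\alpha+1}$ if it has a normal subgroup which is locally in $U_\alpha$, with quotient finitely generated and virtually abelian. These classes are closed under taking subgroups, and each finitely generated elementary amenable group is in one of them. A similar use of ascending HNN extensions to lower the class may be found in [HKKL].

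**Lemma 8.** *Let $G$ be a finitely presentable amenable group with an elementary amenable quotient $\bar G$ such that $h(\bar G)\geq2$. Then $G$ has a subgroup of finite index which is an ascending HNN extension $B*_\phi$, where $B$ is finitely generated and $\phi$ has a nonzero eigenvalue on $H_1(B;\mathbb C)$.*

*Proof.* We may assume that $\bar G$ maps onto $\mathbb Z$ [H, Lemma 1.7]. Write $G=B_0*_\phi$ accordingly, by (A). The image $\bar B_0$ of $B_0$ in $\bar G$ is infinite, since $h(\bar G)\geq2$.

The least ordinal $\alpha$ such that $\bar B_0$ is virtually in $U_\alpha$ is a successor, say $\alpha=\beta+1$. So $\bar B_0$ has a subgroup $H$ of finite index such that $I(H)$ is locally in $U_\beta$. Let $B$ be a fully invariant subgroup of finite index in $B_0$ whose image $\bar B$ lies in $H$. Conjugation by the image of $t$ gives an injective endomorphism $\bar\phi$ of $\bar B$.

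Suppose that $\bar\phi$ is nilpotent on $H_1(\bar B;\mathbb C)$. Then $\bar B\cong\bar\phi^k(\bar B)\leq I(\bar B)\leq I(H)$ for some $k$. Since $\bar B$ is finitely generated it is then in $U_\beta$, contrary to the choice of $\alpha$.

Thus $\bar\phi$ has a nonzero eigenvalue, and so $\phi$ has one on $H_1(B;\mathbb C)$. Finally, $\langle B,t\rangle\cong B*_\phi$ has index at most $[B_0:B]$ in $G$. ∎

**Theorem 9.** *Let $G$ be a finitely presentable amenable group with an elementary amenable quotient of Hirsch length $\geq2$. Then either $G$ is virtually $Z*_m$, for some $m\neq0$, or $H^s(G;\mathbb Z[G])=0$ for $s\leq2$.*

*Proof.* The group $G$ has one end, so only $s=2$ is in question. We may pass to subgroups of finite index, and so may assume that $G=B*_\phi$ is as in Lemma 8.

The eigenvalues of $\phi$ are algebraic integers, and the set of them is closed under Galois conjugation. By Kronecker's theorem, either one of them has modulus $>1$ or one of them is a root of unity. In the latter case we may assume that $\beta_1(G)\geq2$, after replacing $t$ by a power. By (B) we may then choose a new decomposition in which $B$ is normal.

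In either case $B$ is infinite. If it has one end we apply Theorem 7 or Lemma 2. If it has two ends then it has a fully invariant infinite cyclic subgroup of finite index, and so $G$ is virtually $Z*_m$. ∎

**Corollary 9.1.** *Let $G$ be a finitely presentable elementary amenable group. Then $H^2(G;\mathbb Z[G])\neq0$ if and only if $G$ is virtually $Z*_m$, for some $m\neq0$.*

*Proof.* The groups $Z*_m$ are $FP$ and of cohomological dimension 2, and so have $H^2\neq0$. If $h(G)=0$ then $G$ is finite. If $h(G)=1$ then $G$ is virtually an ascending HNN extension with finite base, by (A), and so has two ends. In these two cases $H^2(G;\mathbb Z[G])=0$. Otherwise Theorem 9 applies. ∎

Some restriction such as amenability is needed in Theorem 9, for $F(2)\times F(2)$ maps onto $\mathbb Z^4$ and has $H^2\neq0$.

## 6. The characterization

We need one more lemma in order to pass from a normal subgroup to the whole group.

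**Lemma 10.** *Let $Q$ be a finitely generated group with a solvable normal subgroup $P$ such that $h(P)\geq3$ and $P$ has no nontrivial locally finite normal subgroup. Then $H^s(Q;\mathbb Q[Q])=0$ for $s\leq2$.*

*Proof.* Say that $H\leq Q$ is *large* if $H^s(H;\mathbb Q[Q])=0$ for $s\leq2$. A group with a large normal subgroup is large, by the LHSSS. The union of an increasing sequence of large subgroups is large, by the $\varprojlim{}^1$ sequence. The radical $K=\sqrt P$ is nontrivial, torsion-free and normal in $Q$, and contains its centralizer in $P$.

If $h(K)\geq3$ then $K$ is an increasing union of Poincaré duality groups of dimension $\geq3$, and so is large.

If $h(K)=2$ then $K$ is abelian and has infinite index in $Q$. If it is finitely generated we apply Lemma 2. Otherwise it is a strictly increasing union of subgroups $K_i\cong\mathbb Z^2$. Then $H^s(K;\mathbb Q[Q])=0$ for $s\leq1$, while $H^2(K;\mathbb Q[Q])$ embeds in the $K$-invariants of $H^2(K_0;\mathbb Q[Q])\cong\mathbb Q[K_0\backslash Q]$. These invariants are $0$, since $K/K_0$ is infinite.

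If $h(K)=1$ then $K\leq\mathbb Q$, and $P/K$ is a subgroup of $\mathbb Q^\times$ of rank $\geq2$. Thus $P$ is an increasing union of finitely generated subgroups $P_i$ such that $P_i\cap K\neq1$ and the image of $P_i$ in $\mathbb Q^\times$ has rank $\geq2$. The group $P_i\cap K$ is finitely generated as a $P_i$-module. So it is isomorphic to $\mathbb Z[1/m]$, where $m$ is the product of the primes which occur in this image.

Choose $\tau\in P_i$ whose image has nonzero valuation at each of these primes. Then $\langle P_i\cap K,\tau\rangle$ is finitely generated and one-ended, and is normal and of infinite index in $P_i$. Hence each $P_i$ is large, by Lemma 2, and so $P$ is large. ∎

**Theorem 11.** *Let $M$ be a closed $4$-manifold with fundamental group $\pi$ and $\chi(M)=0$. Then the following are equivalent:*

1. *$M$ is homeomorphic to an infrasolvmanifold;*
2. *$\pi$ has an elementary amenable normal subgroup $\rho$ with $3\leq h(\rho)<\infty$;*
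3. *$\pi$ has a normal subgroup $\rho$ which is locally finite by virtually solvable, with $3\leq h(\rho)\leq\infty$;*
4. *$\pi$ is elementary amenable and $3\leq h(\pi)\leq\infty$.*

*Proof.* If (1) holds then $\pi$ is virtually poly-$Z$ and $h(\pi)=4$, so (2) holds. Elementary amenable groups of finite Hirsch length are locally finite by virtually solvable [HL], so (2) implies (3). If (4) holds then $H^2(\pi;\mathbb Z[\pi])=0$, by Theorem 9. Hence (1) holds, by Theorem 8.1 and Corollary 8.1.1 of [H].

It remains to show that (3) implies (4), and for this we may assume that $M$ is orientable. Let $T$ be the maximal locally finite normal subgroup of $\rho$, let $Q=\pi/T$, and let $P$ be the maximal solvable normal subgroup of $\rho/T$. Then $Q$ and $P$ satisfy the hypotheses of Lemma 10. Let $\mathcal F=\mathbb Q[Q]$. Since $T$ is rationally acyclic, $H^s(\pi;\mathcal F)=H^s(Q;\mathcal F)=0$ for $s\leq2$.

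As a $\mathbb Z[\pi]$-module $\mathcal F$ is flat, being the direct limit of the modules $\mathbb Q[\pi/T_i]$ with $T_i\leq T$ finite. Hence
$$H^2(M;\mathcal F)=H^2(M;\mathbb Z[\pi])\otimes_{\mathbb Z[\pi]}\mathcal F.$$
It follows from (D), by naturality in the coefficients, that $H^2(\pi;\mathcal F)$ maps onto $H^2(M;\mathcal F)$. Thus $H^s(M;\mathcal F)=0$ for $s\leq2$.

By Poincaré duality, and since $H_1(T;\mathbb Q)=0$, the covering space $M_T$ is rationally acyclic. Its rational chain complex is therefore a free resolution of $\mathbb Q$ over $\mathbb Q[Q]$. Hence $H_i(Q;W)\cong H^{4-i}(Q;W)$ for every $\mathbb Q[Q]$-module $W$. The rational homological dimension of a solvable group is its Hirsch length [St], and so $h=h(P)$ is 3 or 4.

Let $\mathcal D$ be the 1-dimensional $\mathbb Q[Q]$-module dual to the tensor product of the top exterior powers of the spaces $(P^{(i)}/P^{(i+1)})\otimes\mathbb Q$. The LHSSS, applied along the derived series, gives $H_h(P;\mathcal D)\cong\mathbb Q$. It also shows that $P$ has finite-dimensional homology with finite-dimensional coefficients. By Shapiro's Lemma and duality,
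$$H^{4-h}(Q;\mathcal D\otimes\mathbb Q[Q/P])\cong\mathbb Q.$$

Suppose that $Q/P$ is infinite. The modules
$$H^j(P;\mathcal D\otimes\mathbb Q[Q/P])=H^j(P;\mathcal D)\otimes\mathbb Q[Q/P]$$
then have no nonzero $Q/P$-invariants. Therefore $h=3$, and the LHSSS gives $H^1(Q/P;\mathcal D^P\otimes\mathbb Q[Q/P])\cong\mathbb Q$. Hence $Q/P$ has two ends.

Thus $Q/P$ is finite or virtually $\mathbb Z$, and so $\pi$ is elementary amenable. ∎

**Theorem 12.** *Let $M$ be a closed $4$-manifold with $\chi(M)=0$ and elementary amenable fundamental group $\pi$. Then either*

1. *$\pi$ is virtually $\mathbb Z$ or virtually $\mathbb Z^2$; or*
2. *$\pi\cong Z*_m$ or $Z*_m\rtimes(Z/2Z)$, for some $m$ with $|m|>1$; or*
3. *$M$ is homeomorphic to an infrasolvmanifold.*

*Proof.* Since $\chi(M)=0$ the group $\pi$ is infinite. If $h(\pi)=1$ then $\pi$ has two ends, as in Corollary 9.1. If $h(\pi)\geq3$ then Theorem 11 applies.

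Suppose that $h(\pi)=2$. Then $M$ is not aspherical, for an elementary amenable $PD_4$-group is virtually poly-$Z$ of Hirsch length 4 ([H, Theorem 1.11] and [Bi, Theorem 9.23]). Hence $\pi$ is virtually $Z*_m$, by Theorem 9 and (D), and in particular is coherent. When $\chi(M)=0$, $M$ is not aspherical and $\pi$ is coherent and has no noncyclic free subgroup, the only possibilities are (1) and (2) [H, Corollary 3.17.1]. ∎

We have not settled the question of [H] in full. There remains the case in which $h(\rho)=\infty$, $\rho$ is not locally finite by virtually solvable, and $\pi$ is not known to be elementary amenable. Is $H^2(\pi;\mathbb Z[\pi])=0$ in this case also?

## 7. 2-Knots

If $K$ is a 2-knot then surgery on $K$ gives a closed 4-manifold $M(K)$ with $\chi(M(K))=0$ and fundamental group the knot group $\pi K$.

**Theorem 13.** *A $2$-knot group $\pi$ is elementary amenable if and only if $\pi'$ is finite, or $\pi\cong\Phi$, or $\pi$ is torsion-free and virtually poly-$Z$ with $h(\pi)=4$.*

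*Proof.* The groups listed are elementary amenable. Conversely, an elementary amenable 2-knot group is infinite and virtually torsion-free, by Theorem 12. So it has a nontrivial torsion-free normal subgroup. Elementary amenable 2-knot groups with such a subgroup are of the three types listed [H, Theorem 15.17]. ∎

The lists in §15.1 and §16.4 of [H], together with $\mathbb Z$ and $\Phi$, thus contain every elementary amenable 2-knot group.

**Corollary 13.1.** *Let $K$ be a $2$-knot with nonconstant Alexander polynomial and amenable group $\pi$. Then either $\pi\cong\Phi$ or $M(K)$ is aspherical.*

*Proof.* The metabelian group $\pi/\pi''$ has Hirsch length $\geq2$. By Theorem 9 and (D), either $M(K)$ is aspherical or $\pi$ is virtually $Z*_m$. In the latter case $\pi\cong\Phi$, by Theorem 13. ∎

Our argument uses the amenability of $\nu$, and does not exclude infinite locally finite normal subgroups of arbitrary 2-knot groups. Must such a subgroup always be finite?
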